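\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cS}{\mathcal{S}_p}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}

\title[Separating twists and kernels of quantum representations]{Separating twists and the kernel of $\mathrm{SO}(3)$-quantum representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rho_p$ be the $\mathrm{SO}(3)$-quantum representation of the mapping class group of a closed surface of genus $g$, at a root of unity $\zeta$ of prime order $p$. Detcherry and Santharoubane computed its kernel modulo $1-\zeta$ for $g\geq 3$ and $p\geq 5$, and modulo $(1-\zeta)^2$ for $g\geq 6$ and $p$ large. We give a simpler proof of both results, under the same hypotheses. It contains no skein computation: the only matrices we need to know are the diagonal matrices of separating Dehn twists.
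\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with mapping class group $\Mod(\Sigma)$. Fix a prime $p\geq 5$ and a primitive $p$-th root of unity $\zeta$. The $\mathrm{SO}(3)$ theory of Witten \cite{W89} and Reshetikhin--Turaev \cite{RT91} yields a projective representation
$$\rho_p:\Mod(\Sigma)\longrightarrow \mathrm{PGL}(\cS(\Sigma)),$$
where $\cS(\Sigma)$ is a free $\Z[\zeta]$-module for which Gilmer and Masbaum \cite{GM07} found an explicit basis. Quantum representations are asymptotically faithful \cite{A06,FWW02}, but each $\rho_p$ kills the normal subgroup $T_p$ generated by the $p$-th powers of Dehn twists. Masbaum \cite{M08} asked whether it kills anything else.

\begin{question}
If $\Sigma$ is closed and $g\geq 3$, does $\Ker\rho_p$ equal $T_p$?
\end{question}

Put $h=1-\zeta$, so that $\Z[\zeta]/(h)=\F_p$, and let $\rho_{p,k}$ be the projective representation induced on $\cS(\Sigma)/h^k\cS(\Sigma)$. Its kernel contains that of $\rho_p$. Detcherry and Santharoubane \cite{DS} computed the first two of these kernels in terms of the Johnson filtration $J_1\supset J_2\supset\cdots$ of $\Mod(\Sigma)$. Here $J_1$ is the Torelli group and $J_2$ is the Johnson subgroup.

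\begin{theorem}[\cite{DS}]\label{thm:one}
If $\Sigma$ is closed of genus $g\geq 3$, then for every prime $p\geq 5$,
$$\Ker\rho_{p,1}=[J_1,J_1]\,T_p=J_2\,T_p.$$
\end{theorem}

There is a version for surface groups. If $\Sigma$ has one boundary component and $\hat\Sigma$ is the capped surface, then restricting $\rho_p$ to the maps that push the boundary gives a projective representation of $\pi_1(\hat\Sigma)$, as in \cite{KS16}. The next statement appears in \cite{DS} for the color $2$.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ have genus $g\geq 2$ and one boundary component, with color in $\{2,4,\ldots,p-3\}$. The kernel of $\rho_{p,1}$ on $\pi_1(\hat\Sigma)$ equals the kernel of $\pi_1(\hat\Sigma)\to H_1(\hat\Sigma,\F_p)$.
\end{theorem}

At the second order the result is the following.

\begin{theorem}[\cite{DS}]\label{thm:two}
If $\Sigma$ is closed of genus $g\geq 6$, then for every sufficiently large prime $p$,
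$$\Ker\rho_{p,2}=[J_2,J_2]\,T_p.$$
\end{theorem}

The $h$-adic expansion has since been applied to the Andersen--Masbaum--Ueno conjecture \cite{D26}, and the reductions of $\rho_p$ at the other primes of $\Z[\zeta]$ are studied in \cite{DGS26}. The only earlier proofs of Theorems \ref{thm:one} and \ref{thm:two} known to us are those of \cite{DS}.

The purpose of this note is to simplify those proofs. The work lies in showing that certain mapping classes act nontrivially. In \cite{DS} this is done by computing the action of a bounding pair map with skein theory, and by using the odd-even decomposition of \cite{GM14,GM17} and Murakami's congruence for the Casson invariant \cite{Mu95}. We replace these by one observation:
\begin{quote}
\emph{the square of a separating twist is a product of commutators in $J_1$, and its eigenvalues are not all congruent modulo $h^2$.}
\end{quote}
It follows at once that $J_1$ acts nontrivially modulo $h$ (Lemma \ref{lem:basic}). By taking determinants of diagonal blocks, it also follows that $[J_1,J_2]$ acts nontrivially modulo $h^2$ (Proposition \ref{prop:det}). This last fact alone determines $\Ker\rho_{p,2}$ up to a group of order $p$, and the hyperelliptic relation settles what remains (Lemma \ref{lem:casson}). On the algebraic side, an identity between transvections (Lemma \ref{lem:isotropic}) replaces a case analysis of submodules and the use of simply intersecting pairs, and we do not need the finite generation of $J_2$ \cite{CEP}.

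We keep from \cite{DS} the plan of viewing the kernels as submodules of the abelianizations of $J_1$ and $J_2$, and we quote the same theorems about these abelianizations. The inclusion in Lemma \ref{lem:basic}(ii), the reduction to genus $3$, the passage from $J_1$ to $\Mod(\Sigma)$, the use of Burnside's theorem and the first half of the proof of Theorem \ref{thm:surface} also follow \cite{DS}. They are proved again below, and no result of \cite{DS} is assumed. Taking determinants in a relation between Dehn twists is a device that goes back to Vafa \cite{V88}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The integral basis and separating twists}
\label{sec:basis}

Put $d=(p-1)/2$. In this subsection, either $\Sigma$ is closed with $g\geq 3$ and we set $e=0$, or $\Sigma$ has genus $g\geq2$ and one boundary component colored $2e$, with $0<e<d$.

A \emph{lollipop decomposition} of $\Sigma$ is a system of disjoint essential separating curves that cuts it into $g$ one-holed tori and some pairs of pants. Any family of disjoint, non-isotopic essential separating curves extends to such a system. Its dual graph is a tree, whose leaves are the tori and the boundary component, if there is one.

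A \emph{labelling} $a$ assigns an integer $0\leq a_\alpha<d$ to each curve $\alpha$ of the system, and $e$ to $\partial\Sigma$. Around each pair of pants, the three labels must satisfy the triangle inequalities and have sum at most $p-2$. We write $a_1,\ldots,a_g$ for the labels of the boundaries of the tori. The only examples we need take a constant value along a path between two leaves and vanish elsewhere. In particular, if $\Sigma$ is closed, then for each $\alpha$ there are labellings with $a_\alpha=0$ and with $a_\alpha=1$.

\begin{theorem}[{\cite[Theorem 4.1 and \S13]{GM07}, \cite[Remark 7.6]{BHMV}}]\label{thm:basis}
We have $T_p\subset\Ker\rho_p$. Each lollipop decomposition gives a splitting into free $\Z[\zeta]$-modules, indexed by the labellings,
$$\cS(\Sigma)=\bigoplus_a E_a,\qquad n_a:=\operatorname{rank}E_a=\prod_{i=1}^g(d-a_i).$$
The twist $t_\alpha$ along a curve of the decomposition is represented by the map that multiplies each $E_a$ by $\zeta^{2a_\alpha(a_\alpha+1)}$.
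\end{theorem}

Note that $n_a$ is prime to $p$. The basis of $E_a$ given in \cite{GM07} consists of the following skein elements of a handlebody:
\begin{equation}\label{eq:basis}
h^{-\lfloor(a_1+\cdots+a_g-e)/2\rfloor}\prod_{i=1}^g\Big(\frac{2+z_i}{h}\Big)^{b_i}\,\Gamma(a),\qquad 0\leq b_i<d-a_i.
\end{equation}
Here $z_i$ is the core of the $i$-th handle, and $\Gamma(a)$ is the dual tree colored by $2a$, with a loop of color $a_i$ attached in the $i$-th handle.

\begin{lemma}\label{lem:cap}
Let $\Sigma$ be closed of genus $g>3$ and let $S\subset\Sigma$ be a one-holed subsurface of genus $3$. Let $f$ be supported in $S$, and let $\hat f$ be the mapping class it induces on the capped surface $\hat S$. If $\rho_{p,1}(f)=1$, then $\rho_{p,1}(\hat f)=1$.
\end{lemma}

\begin{proof}
Use a lollipop decomposition containing $\partial S$. Boundary connected sum with the empty handlebody on the other side of $\partial S$ defines a map $\cS(\hat S)\to\cS(\Sigma)$, which intertwines $\hat f$ and $f$ up to a unit. It sends the basis \eqref{eq:basis} for $\hat S$ to a part of the basis \eqref{eq:basis} for $\Sigma$, so it is injective modulo $h$.
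\end{proof}

\subsection{Abelianizations of the Torelli and Johnson subgroups}
\label{sec:ab}

For the rest of Section \ref{sec:prelim}, $\Sigma$ is closed and $g\geq 3$. For a group $G$ we write $\Ab(G)=G/[G,G]$ and $\Ab_p(G)=\Ab(G)\otimes\F_p$. Choose a symplectic basis $x_1,y_1,\ldots,x_g,y_g$ of $H=H_1(\Sigma,\Z)$, and put
$$\omega=\sum_i x_i\wedge y_i,\qquad U=\Lambda^3H/(\omega\wedge H).$$

\begin{theorem}[Johnson \cite{J80,J83,J85a,J85b}]\label{thm:johnson}\leavevmode
\begin{itemize}
\item[(i)] $J_1$ is generated by finitely many bounding pair maps, and $J_2$ is generated by separating twists.
\item[(ii)] There is a $\Mod(\Sigma)$-equivariant surjective homomorphism $\tau:J_1\to U$ with kernel $J_2$.
\item[(iii)] The square of every element of $J_2$ lies in $[J_1,J_1]$.
\item[(iv)] For a one-holed surface $S$ of genus $3$ there is a surjective homomorphism $J_1(S)\to\Lambda^3H_1(S,\Z)$, compatible with $\tau$ under every embedding of $S$ in a closed surface.
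\end{itemize}
\end{theorem}

Let $H_p$, $U_p$ and $\tau_p:J_1\to U_p$ be the reductions modulo $p$. The $p$-th powers of the generators in (i) lie in $T_p$. Together with (ii), (iii) and the oddness of $p$, this gives
\begin{equation}\label{eq:incl}
\begin{gathered}
\Ker\tau_p\subset J_2T_p=[J_1,J_1]T_p,\\
\Ker\big(J_2\to\Ab_p(J_2)\big)\subset[J_2,J_2]T_p.
\end{gathered}
\end{equation}

Recall that $[J_k,J_l]\subset J_{k+l}$, so that $J_2/J_4$ is abelian. Let $\delta:J_2\to\Z$ be Morita's core of the Casson invariant, a homomorphism that is invariant under conjugation by $\Mod(\Sigma)$.

\begin{theorem}[{\cite{DHP14}, \cite[Theorem 1.4]{MSS20}}]\label{thm:dhp}
For $g\geq 6$, the equivariant map
$$\Phi:\Ab(J_2)\longrightarrow\Z\oplus J_2/J_4$$
given by $\delta$ and the projection becomes an isomorphism after tensoring with $\Q$. The modules $(J_2/J_3)\otimes\Q$ and $(J_3/J_4)\otimes\Q$ are the absolutely irreducible representations $[2^2]$ and $[31^2]$ of $\Sp_{2g}(\Z)$.
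\end{theorem}

In \cite{MSS20} the projection to $J_2/J_4$ appears as the refined second Johnson homomorphism.

\begin{corollary}\label{cor:modp}
Let $g\geq 6$ and let $p$ be large enough. Then $\Ab_p(J_2)\simeq\F_p\oplus M$ as a $\Mod(\Sigma)$-module, where $\F_p$ is the trivial module and $M$ has a submodule $M'$ such that $M'$ and $M/M'$ are irreducible, with trivial action of $J_1$.
\end{corollary}

\begin{proof}
Since $J_1$ is finitely generated, so is the nilpotent group $J_1/J_4$, and $\Ab(J_2)$ is a finitely generated module over the Noetherian ring $\Z[J_1/J_2]$. The kernel and cokernel of $\Phi$ are torsion groups, so they are killed by a single nonzero integer. Hence $\Phi\otimes\F_p$ is an isomorphism for large $p$.

Take $M=(J_2/J_4)\otimes\F_p$ and $M'=(J_3/J_4)\otimes\F_p$. For large $p$ the groups $J_2/J_3$ and $J_3/J_4$ have no $p$-torsion, so $M'$ embeds in $M$ with quotient $(J_2/J_3)\otimes\F_p$. The group $J_1$ acts trivially on each $J_k/J_{k+1}$. Finally, by Burnside's theorem, a group acting absolutely irreducibly on a lattice spans a subring of finite index of its endomorphism ring. The action therefore stays irreducible modulo any prime not dividing that index.
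\end{proof}

\subsection{The group $\Sp_{2g}(\F_p)$ and the module $U_p$}
\label{sec:sp}

We use three classical facts.
\begin{itemize}
\item[(S1)] The map $\Mod(\Sigma)\to\Sp_{2g}(\F_p)$ is onto with kernel $J_1T_p$, since $p$-th powers of transvections generate the level $p$ subgroup of $\Sp_{2g}(\Z)$ \cite{Me65}.
\item[(S2)] Every nontrivial normal subgroup of $\Sp_{2g}(\F_p)$ contains $-1$ \cite{Di71}.
\item[(S3)] Every central extension of $\Sp_{2g}(\F_p)$ splits \cite[\S\S6--7]{St68}.
\end{itemize}
Call a nonzero trivector $u\wedge v\wedge w\in\Lambda^3H_p$ \emph{isotropic} if $u,v,w$ are pairwise orthogonal for the intersection form.

\begin{lemma}\label{lem:isotropic}
A nonzero $\Sp_{2g}(\F_p)$-submodule $W\subset U_p$ contains the class of every isotropic trivector. If $g=3$, then $W=U_p$.
\end{lemma}

\begin{proof}
Let $K\subset\Lambda^3H_p$ be the span of the isotropic trivectors. It contains the basis monomials with three different indices. For distinct $i,j,k$ and $z\in\{x_k,y_k\}$, expanding $(x_i+x_j)\wedge(y_i-y_j)\wedge z$ shows that it also contains
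$$(x_i\wedge y_i-x_j\wedge y_j)\wedge z.$$
If $g=3$, then $(x_i\wedge y_i+x_j\wedge y_j)\wedge z=\omega\wedge z$, so $K$ maps onto $U_p$. Thus the second assertion follows from the first.

Let $\langle\,,\rangle$ be the pairing on $\Lambda^3H_p$ induced by the intersection form. If $\xi$ is orthogonal to $K$, then $\xi$ involves no monomial with three different indices, and its coefficient on $x_i\wedge y_i\wedge z$ is the same for all $i\neq k$. That is, $\xi\in\omega\wedge H_p$. Hence, if $\xi$ represents a nonzero element of $W$, we have $\langle u\wedge v\wedge w,\xi\rangle\neq0$ for some isotropic trivector.

The transvection $s_u:z\mapsto z+(u\cdot z)u$ satisfies $(s_u-1)\xi=u\wedge i_u\xi$, where $i_u$ is contraction with $u$. Since $u,v,w$ are pairwise orthogonal,
$$(s_u-1)(s_v-1)(s_w-1)\,\xi=\pm\langle u\wedge v\wedge w,\xi\rangle\;u\wedge v\wedge w.$$
So $W$ contains the class of one isotropic trivector, and by Witt's theorem it contains them all.
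\end{proof}

\subsection{The Casson summand and powers of Dehn twists}
\label{sec:casson}

The next lemma deals with the summand $\F_p$ of Corollary \ref{cor:modp}. See \cite{FP} for related uses of the Schur multipliers of finite symplectic groups.

\begin{lemma}\label{lem:casson}
If $p$ does not divide $2g+1$, then $J_2\subset[\Mod(\Sigma),J_2]\,T_p$.
\end{lemma}

\begin{proof}
Let $G=\Mod(\Sigma)/[\Mod(\Sigma),J_2]T_p$, and let $Z\subset P$ be the images of $J_2\subset J_1$. We must show that $Z=1$. The group $Z$ is central. It is a finite $p$-group, since separating twists fall into finitely many conjugacy classes. Moreover $P/Z$ is a quotient of $U_p$, and $G/P=\Sp_{2g}(\F_p)$ by (S1).

Let $t_1,\ldots,t_{2g+1}$ be the twists along a maximal chain of curves. They commute with the hyperelliptic involution
$$\iota=t_1\cdots t_{2g+1}\,t_{2g+1}\cdots t_1,$$
which acts on $H$ by $-1$. By the chain relation, every separating twist is conjugate to some $(t_1\cdots t_{2k})^{4k+2}$ (see \cite{FM12} for these facts).

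Let $C$ be the centralizer of $\iota$ in $G$. As $\iota$ inverts $P/Z$, which has odd order, we have $C\cap P=Z$. As $\langle\iota\rangle$ is a Sylow $2$-subgroup of the normal subgroup $P\langle\iota\rangle$, the Frattini argument gives $G=PC$. So $C$ is a central extension of $\Sp_{2g}(\F_p)$ by $Z$, and (S3) provides a homomorphism $r:C\to Z$ that is the identity on $Z$.

By the braid relations, all the $r(t_i)$ are equal to one element $x$. From $\iota^2=1$ we get $x^{8g+4}=1$, hence $x=1$. Thus $r$ kills the elements $(t_1\cdots t_{2k})^{4k+2}$. These generate $Z$, so $Z=1$.
\end{proof}

\section{The $h$-adic expansion and the Johnson filtration}
\label{sec:proofs}

\subsection{The first two orders of the expansion}

Write $N_k=\Ker\rho_{p,k}$. This is the group of mapping classes whose matrices are scalar modulo $h^k$. In the ring $R=\Z[\zeta]/(h^2)$ we have $\zeta^m=1-mh$, so $\zeta$ still has order $p$ in $R$.

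\begin{lemma}\label{lem:basic}
Let $\Sigma$ be as in Section \ref{sec:basis}.
\begin{itemize}
\item[(i)] Separating twists lie in $N_1$.
\item[(ii)] $[N_1,N_1]\subset N_2$.
\item[(iii)] If $\Sigma$ is closed, then $J_1\not\subset N_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem \ref{thm:basis}. Part (ii) holds because any two matrices $1+hX$ and $1+hY$ commute over $R$. For (iii), let $\alpha$ be an essential separating curve. If $J_1\subset N_1$, then $t_\alpha^2\in[J_1,J_1]\subset N_2$. But $t_\alpha^2$ has a diagonal matrix with $1$ and $\zeta^8$ among its entries, and these differ in $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

The boundary twist acts by a scalar, so we may work in the mapping class group of $\hat\Sigma$ with a marked point. It contains $\pi=\pi_1(\hat\Sigma)$ as a normal subgroup. A simple loop $\gamma\in\pi$ corresponds to $t_\alpha t_\beta^{-1}$, where $\alpha$ and $\beta$ bound an annular neighborhood of $\gamma$. Hence $\gamma^p\in N_1$, and $\gamma\in N_1$ if $\gamma$ is separating.

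View $\hat\Sigma$ as a $4g$-gon with opposite sides identified, based at the center. Joining the midpoints of opposite sides gives $2g$ simple loops that generate $\pi$. Any two of them cross once, so their commutator is a separating simple loop. Therefore $N_1\cap\pi$ is the preimage of a submodule of $H_1(\hat\Sigma,\F_p)$. As this $\Sp_{2g}(\F_p)$-module is irreducible, it remains to exclude that $\pi\subset N_1$.

In that case $[\pi,\pi]\subset N_2$. Take an essential separating simple loop $\gamma\in[\pi,\pi]$ and a lollipop decomposition containing the corresponding curves $\alpha,\beta$. Paths starting at the boundary leaf give labellings with $(a_\alpha,a_\beta)=(e,0)$ and $(0,e)$. So the diagonal matrix of $\gamma$ has both entries $\zeta^{\pm2e(e+1)}$. They differ in $R$ because $0<e<d$, a contradiction. \qed

\subsection{Analysis of $\Ker\rho_{p,1}$}

From now on $\Sigma$ is closed and $g\geq 3$. By \eqref{eq:incl} and Lemma \ref{lem:basic}(i),
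\begin{equation}\label{eq:lower}
\Ker\tau_p\subset J_2T_p\subset N_1.
\end{equation}

\begin{proposition}\label{prop:torelli}
We have $N_1\cap J_1=\Ker\tau_p$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower}, $N_1\cap J_1=\tau_p^{-1}(W)$ for a submodule $W\subset U_p$. Suppose that $W\neq0$. If $g=3$, then $W=U_p$ by Lemma \ref{lem:isotropic}, which contradicts Lemma \ref{lem:basic}(iii).

If $g>3$, let $S\subset\Sigma$ be a one-holed subsurface of genus $3$, with symplectic basis $x_1,y_1,\ldots,x_3,y_3$. Choose $f\in J_1(S)$ with image $x_1\wedge x_2\wedge x_3$ under the map of Theorem \ref{thm:johnson}(iv). Then $f\in N_1$ by Lemma \ref{lem:isotropic}, so $\rho_{p,1}(\hat f)=1$ by Lemma \ref{lem:cap}. Since $\tau_p(\hat f)\neq0$, this contradicts the case of genus $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
We have $[N_1,J_1]\subset N_1\cap J_1=\Ker\tau_p$, so $N_1$ acts trivially on $U_p$. Its image in $\Sp_{2g}(\F_p)$ is therefore a normal subgroup not containing $-1$, and is trivial by (S2). Now (S1) gives $T_p\subset N_1\subset J_1T_p$, whence
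$$N_1=(N_1\cap J_1)\,T_p=(\Ker\tau_p)\,T_p.$$
By \eqref{eq:lower} and \eqref{eq:incl}, this group is $J_2T_p=[J_1,J_1]T_p$.
\end{proof}

\subsection{Analysis of $\Ker\rho_{p,2}$}

We first sharpen Lemma \ref{lem:basic}(iii).

\begin{proposition}\label{prop:det}
For all $g\geq3$ and $p\geq5$, we have $[J_1,J_2]\not\subset N_2$.
\end{proposition}

\begin{proof}
Fix a lollipop decomposition. For each of its curves $\alpha$, the matrix of $t_\alpha$ over $R$ is $1+hX_\alpha$, where $X_\alpha$ is the matrix over $\F_p$ that multiplies $E_a/hE_a$ by $-2a_\alpha(a_\alpha+1)$. The numbers $m(m+1)$ with $0\leq m<d$ are distinct modulo $p$, since
$$m(m+1)-m'(m'+1)=(m-m')(m+m'+1).$$
So the spaces $E_a/hE_a$ are exactly the joint eigenspaces of the $X_\alpha$.

Suppose that $[J_1,J_2]\subset N_2$. Let $F$ be a matrix over $R$ representing an element of $J_1$, and let $\bar F$ be its reduction modulo $h$. Then $F$ commutes with $1+hX_\alpha$ up to a scalar, which means that $\bar FX_\alpha\bar F^{-1}=X_\alpha+s$ for some $s\in\F_p$. The spectrum of $X_\alpha$ is a nonempty proper subset of $\F_p$, and it is stable under translation by $s$, so $s=0$. Thus $\bar F$ commutes with every $X_\alpha$. It follows that $F$ belongs to the group $\mathcal G$ of invertible matrices over $R$ that are block diagonal modulo $h$, for the splitting $\bigoplus_aE_a$.

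In $\mathcal G$, a product of two off-diagonal blocks is zero. Hence the determinant of the diagonal block indexed by $a$ is a homomorphism $\mathcal G\to R^\times$. Now fix $\alpha$. Since $t_\alpha^2\in[J_1,J_1]$, the matrix $\lambda(1+hX_\alpha)^2$ lies in $[\mathcal G,\mathcal G]$ for some $\lambda\in R^\times$, and so all its diagonal blocks have determinant $1$. For labellings $a,a'$ with $a_\alpha=0$ and $a'_\alpha=1$, this reads
$$\lambda^{n_a}=1,\qquad(\lambda\zeta^8)^{n_{a'}}=1.$$
Therefore $\zeta^{8n_an_{a'}}=1$ in $R$. This is impossible, as $8n_an_{a'}$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Lemma \ref{lem:basic} gives $[J_2,J_2]T_p\subset N_2$, and Theorem \ref{thm:one} gives $N_2\subset J_2T_p$. It is therefore enough to show that $N_2\cap J_2\subset[J_2,J_2]T_p$.

Let $p>2g+1$ be large enough for Corollary \ref{cor:modp}, and write $A=\Ab_p(J_2)=\F_p\oplus M$. By \eqref{eq:incl}, $N_2\cap J_2$ is the preimage of a submodule $B\subset A$. Proposition \ref{prop:det} says that $J_1$ acts nontrivially on $A/B$. We use this twice.
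\begin{itemize}
\item $J_1$ acts trivially on $\F_p\oplus M'$, so this submodule does not surject onto $A/B$. As it is a maximal submodule of $A$, it contains $B$.
\item $J_1$ acts trivially on $A/M'$, so $M'\not\subset B$. As $M'$ is irreducible, $B\cap M'=0$.
\end{itemize}
Hence $B$ embeds in $(\F_p\oplus M')/M'$, and $\dim B\leq1$.

On the other hand, $J_2=[\Mod(\Sigma),J_2]\,(T_p\cap J_2)$ by Lemma \ref{lem:casson}. The surjection $J_2\to A\to\F_p$ vanishes on the first factor, so it is nonzero on $T_p\cap J_2$. The image of $T_p\cap J_2$ in $A$ is thus a nonzero subspace of $B$, and so equals $B$. By \eqref{eq:incl}, we conclude that $N_2\cap J_2\subset[J_2,J_2]T_p$.
\end{proof}

\section{Further comments}

The last proof shows that $\dim B=1$, so the projective representation $\rho_{p,2}$ is not injective on $\Ab_p(J_2)$. The injectivity obtained in \cite{DS} concerns a linear lift of $\rho_{p,2}$ to the Torelli group, in which the line $B$ acts by scalars. To deduce the projective kernel from it, one must also know that this line comes from $T_p$. That point is not discussed in \cite{DS}, and Lemma \ref{lem:casson} supplies it.

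The hypotheses that $g\geq6$ and that $p$ is large enter only through Corollary \ref{cor:modp} and the condition $p\nmid 2g+1$. So the equality $\Ker\rho_{p,2}=[J_2,J_2]T_p$ holds for all $g\geq3$ and $p\geq5$ such that $p\nmid2g+1$ and $\Ab_p(J_2)$ has the structure described in that corollary.

\begin{thebibliography}{BHMV95}

\bibitem[And06]{A06}
J.~E. Andersen, \emph{Asymptotic faithfulness of the quantum $\mathrm{SU}(n)$ representations of the mapping class groups}, Ann. of Math. (2) \textbf{163} (2006), 347--368.

\bibitem[BHMV95]{BHMV}
C.~Blanchet, N.~Habegger, G.~Masbaum, and P.~Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket}, Topology \textbf{34} (1995), 883--927.

\bibitem[CEP22]{CEP}
T.~Church, M.~Ershov, and A.~Putman, \emph{On finite generation of the Johnson filtrations}, J. Eur. Math. Soc. \textbf{24} (2022), 2875--2914.

\bibitem[Det26]{D26}
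R.~Detcherry, \emph{The Andersen-Masbaum-Ueno conjecture for the derived subgroup of the Johnson kernel}, arXiv:2603.29397.

\bibitem[DGS26]{DGS26}
R.~Detcherry, P.~Godfard, and R.~Santharoubane, \emph{On the density and surjectivity of $\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev quantum representations}, arXiv:2607.09633.

\bibitem[DHP14]{DHP14}
A.~Dimca, R.~Hain, and S.~Papadima, \emph{The abelianization of the Johnson kernel}, J. Eur. Math. Soc. \textbf{16} (2014), 805--822.

\bibitem[Die71]{Di71}
J.~Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem[DS23]{DS}
R.~Detcherry and R.~Santharoubane, \emph{On the kernel of $\mathrm{SO}(3)$-Witten-Reshetikhin-Turaev quantum representations}, arXiv:2309.11906.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FP20]{FP}
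L.~Funar and W.~Pitsch, \emph{Finite quotients of symplectic groups vs mapping class groups}, arXiv:2004.04129.

\bibitem[FWW02]{FWW02}
M.~H. Freedman, K.~Walker, and Z.~Wang, \emph{Quantum $\mathrm{SU}(2)$ faithfully detects mapping class groups modulo center}, Geom. Topol. \textbf{6} (2002), 523--539.

\bibitem[GM07]{GM07}
P.~M. Gilmer and G.~Masbaum, \emph{Integral lattices in TQFT}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 815--844.

\bibitem[GM14]{GM14}
P.~M. Gilmer and G.~Masbaum, \emph{Irreducible factors of modular representations of mapping class groups arising in integral TQFT}, Quantum Topol. \textbf{5} (2014), 225--258.

\bibitem[GM17]{GM17}
P.~M. Gilmer and G.~Masbaum, \emph{An application of TQFT to modular representation theory}, Invent. Math. \textbf{210} (2017), 501--530.

\bibitem[Joh80]{J80}
D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980), 225--242.

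\bibitem[Joh83]{J83}
D.~Johnson, \emph{The structure of the Torelli group. I}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem[Joh85a]{J85a}
D.~Johnson, \emph{The structure of the Torelli group. II}, Topology \textbf{24} (1985), 113--126.

\bibitem[Joh85b]{J85b}
D.~Johnson, \emph{The structure of the Torelli group. III}, Topology \textbf{24} (1985), 127--144.

\bibitem[Mas08]{M08}
G.~Masbaum, \emph{On representations of mapping class groups in integral TQFT}, Oberwolfach Rep. \textbf{5} (2008), 1202--1205.

\bibitem[Men65]{Me65}
J.~Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. \textbf{159} (1965), 115--129.

\bibitem[MSS20]{MSS20}
S.~Morita, T.~Sakasai, and M.~Suzuki, \emph{Torelli group, Johnson kernel, and invariants of homology spheres}, Quantum Topol. \textbf{11} (2020), 379--410.

\bibitem[Mur95]{Mu95}
H.~Murakami, \emph{Quantum $\mathrm{SO}(3)$-invariants dominate the $\mathrm{SU}(2)$-invariant of Casson and Walker}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 237--249.

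\bibitem[RT91]{RT91}
N.~Reshetikhin and V.~G. Turaev, \emph{Invariants of $3$-manifolds via link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991), 547--597.

\bibitem[Ste68]{St68}
R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Vaf88]{V88}
C.~Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B \textbf{206} (1988), 421--426.

\bibitem[Wit89]{W89}
E.~Witten, \emph{Quantum field theory and the Jones polynomial}, Comm. Math. Phys. \textbf{121} (1989), 351--399.

\end{thebibliography}
\end{document}
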